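\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cyl}[1]{\langle #1\rangle}

\title{Realizing Return Time Sets of Minimal Points by Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countably infinite group and let $e\in A\subseteq G$.
Li and Yang proved that if $\{t\in G:Kt\subseteq A\}$ is right syndetic for each finite $K\subseteq A$, then $A$ has a subset containing $e$ whose indicator is a minimal point of $2^G$.
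This characterizes the sets that contain a return-time set of a minimal point.
We give a short self-contained proof, in which the subset is obtained by composing equivariant maps that only delete points.
A refinement of the same recursion gives their characterizations for weakly and strongly mixing flows, and their free strongly mixing flow disjoint from a given metrizable minimal flow.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countably infinite discrete group $G$, and let $e$ be its identity.
By a $G$-flow we mean an action of $G$ by homeomorphisms on a non-empty compact Hausdorff space.
The times at which a point $x$ visits a set $U$ form the set
\[
N_G(x,U):=\{g\in G:gx\in U\}.
\]
Call $L\subseteq G$ \emph{right syndetic} if $G=CL$ for a finite set $C$.
In a minimal flow, each point returns to each of its open neighbourhoods along a right syndetic set.
A subset of $G$ that contains a return-time set of this kind is called \emph{dynamically central syndetic}.
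The problem is to recognize these sets combinatorially.

The first results came from the study of disjointness.
Huang and Ye~\cite{HY05} and Dong, Shao and Ye~\cite{DSY12} found return-time sets of minimal systems inside thickly syndetic sets of integers, and Xu and Ye~\cite{XY24} treated thickly syndetic subsets of countable groups.
Glasscock and Le~\cite{GL24} obtained a full characterization in $\mathbb N$.
Li and Yang~\cite{LY26} then settled the problem for all countably infinite groups.
Theorems~\ref{thm:A}--\ref{thm:D} below are theirs, and our purpose is to give simpler proofs.

For $A\subseteq G$ and finite $K\subseteq G$, put $\Int_K(A):=\{t\in G:Kt\subseteq A\}$.
The group acts on $2^G$ by $(g\cdot x)(h)=x(hg)$.
The main theorem is the following.

\begin{maintheorem}\label{thm:A}
For a set $F$ with $e\in F\subseteq G$, these conditions are equivalent.
\begin{enumerate}
\item $F$ is dynamically central syndetic.
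\item For some $A$ with $e\in A\subseteq F$, all the sets $\Int_K(A)$ with $K\subseteq A$ finite are right syndetic.
\item For some $A$ with $e\in A\subseteq F$, the point $\one_A\in2^G$ is minimal.
\end{enumerate}
\end{maintheorem}

The substance lies in (2)$\Rightarrow$(3).
The proof in~\cite{LY26} builds a sequence of finite patterns, each packed with copies of all the earlier ones.
It controls the boundaries of these copies at all scales at once, using word metrics, buffer zones and two covering invariants checked by a case analysis.

Our proof handles one scale at a time and needs none of this geometry.
Suppose that a set contains a large piece of a translate $At$.
By deleting finitely many points outside $At$, we can make it agree with $At$ near $t$.
The piece of $At$ survives, so conditions that ask only for the presence of points are unharmed.
Doing this at a sparse syndetic set of places defines a continuous equivariant map $\varphi$.
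We compose such maps in the order $\varphi_1\circ\varphi_2\circ\cdots\circ\varphi_n$, so that the newest acts first.
Everything required at earlier scales then becomes a single open condition on the image of the next map.

We next state the mixing versions.
Write $N_G(U,V):=\{g\in G:gU\cap V\ne\varnothing\}$.
A flow is \emph{strongly mixing} if this set is cofinite for all non-empty open $U,V$.
It is \emph{weakly mixing of all finite orders} if all its finite powers are topologically transitive.
Following~\cite{LY26}, a set is \emph{bitranslation thick} if, for each finite $H\subseteq G$, it contains some set $HcH$ with $c\in G$.

\begin{maintheorem}\label{thm:B}
For a set $F$ with $e\in F\subseteq G$, these conditions are equivalent.
\begin{enumerate}
\item $F\supseteq N_G(x,U)$ for a point $x$ and an open set $U\ni x$ in some minimal flow that is weakly mixing of all finite orders.
\item Some $A$ as in Theorem~\ref{thm:A}(2) has $\Int_K(A)\Int_K(A)^{-1}$ bitranslation thick for all finite $K\subseteq A$.
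\item Some $A$ as in Theorem~\ref{thm:A}(3) has $\cl{G\cdot\one_A}$ weakly mixing of all finite orders.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
The equivalences of Theorem~\ref{thm:B} also hold with ``strongly mixing'' in place of ``weakly mixing of all finite orders'' and ``cofinite'' in place of ``bitranslation thick''.
\end{maintheorem}

Two flows are \emph{disjoint} if no proper subflow of their product projects onto both factors.
The last theorem adds strong mixing to a result of Glasner, Tsankov, Weiss and Zucker~\cite[Theorem~1.2]{GTWZ21}.

\begin{maintheorem}\label{thm:D}
Every compact metrizable minimal $G$-flow is disjoint from some free, minimal, strongly mixing $G$-flow on a Cantor space.
\end{maintheorem}

Several of our tools have precedents.
Glasscock and Le~\cite{GL24} obtain uniform recurrence in $\mathbb N$ by modifying the shift with a ``punch'' map, and our deletion maps are in that spirit.
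Writing a pattern at a separated set of markers is a standard device for strongly irreducible subshifts~\cite{FT17,GTWZ21,FSZ24}.
The order of composition is that of the Anosov--Katok method~\cite{AK70}.
Lemma~\ref{lem:omega} adapts the usual proof that minimal subflows exist, and Lemma~\ref{lem:marker} is a form of Krieger's marker lemma~\cite{K82}.
As in~\cite{LY26}, the disjointness in Theorem~\ref{thm:D} rests on the separated covering property of~\cite{GTWZ21}.
No result of~\cite{LY26} is used.

Section~\ref{sec:prelim} sets up notation.
Section~\ref{sec:A} contains the whole proof of Theorem~\ref{thm:A}.
Section~\ref{sec:mix} derives Theorems~\ref{thm:B}--\ref{thm:D} from one further proposition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sets and flows}
We identify subsets of $G$ with their indicators, so that the action on $2^G$ is $g\cdot y=yg^{-1}$.
For finite $K\subseteq G$, the set $[K]:=\{y\in2^G:K\subseteq y\}$ is clopen and $N_G(A,[K])=\Int_K(A)$.
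A \emph{$G$-map} is a continuous equivariant map.
If $R$ is a clopen subset of a flow, then $z\mapsto N_G(z,R)$ is a $G$-map into $2^G$.

The set $N_G(x,U)$ is right syndetic exactly when $Gx\subseteq CU$ for some finite $C$.
By the classical criterion of Gottschalk and Hedlund~\cite{GH55}, $x$ is a minimal point if and only if this holds for every neighbourhood $U$ of $x$.

\subsection{Free actions}
The following fact is well known.

\begin{lemma}\label{lem:free}
There is a free $G$-flow $\Omega$ that is metrizable and zero-dimensional.
\end{lemma}

\begin{proof}
List $G\setminus\{e\}$ as $s_1,s_2,\dots$, and put
\[
S_i=\{s_i,s_i^{-1}\},\qquad \Omega_i=\{M\subseteq G:S_iM=G\setminus M\}.
\]
The members of $\Omega_i$ are the maximal sets $M$ with $S_iM\cap M=\varnothing$, and they form a subflow of $2^G$.
A set fixed by $s_i$ contains all or none of $e,s_i,s_i^{-1}$, so it is not in $\Omega_i$.
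Take $\Omega=\prod_{i\ge1}\Omega_i$.
\end{proof}

We work in the free flow $Z:=2^G\times\Omega$, with a fixed compatible metric and with first projection $\pi\colon Z\to2^G$.
Write
\[
(y,\eta)\le(y',\eta')\quad\text{if}\quad y\subseteq y'\text{ and }\eta=\eta'.
\]
For $Y\subseteq Z$, let $Y^\uparrow$ and $Y^\downarrow$ consist of the points lying above, respectively below, some point of $Y$.
The order is closed and invariant, so $Y^\uparrow$ and $Y^\downarrow$ are subflows whenever $Y$ is.

\section{Characterizing dynamically central syndetic sets}\label{sec:A}

In this section $A$ is a set with $e\in A\subseteq G$ such that
\begin{equation}\label{eq:hyp}
\Int_K(A)\text{ is right syndetic for all finite }K\subseteq A.
\end{equation}

\subsection{A deletion lemma}
The coordinate in $\Omega$ serves only to keep the deletions far apart.
We first choose a point of $\Omega$ that recurs together with $A$.

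\begin{lemma}\label{lem:omega}
There is a point $a=(A,\omega)\in Z$ such that every subflow of $\cl{Ga}$ contains a point $\ge a$.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, for each finite $K\subseteq A$, finitely many translates of $[K]$ cover $G\cdot A$, and hence cover its closure.
So each subflow of $\cl{G\cdot A}$ meets every such $[K]$, and by compactness it contains a superset of $A$.

Consider the subflows $Y\subseteq Z$ that satisfy $Y=Y^\downarrow$ and meet the compact set $\{A\}\times\Omega$.
By Zorn's lemma there is a minimal one, $Y_0$.
Pick $a=(A,\omega)\in Y_0$.
If $Y$ is a subflow of $\cl{Ga}$, then $\pi(Y)$ contains a superset of $A$, so $Y^\downarrow$ meets $\{A\}\times\Omega$.
Since $Y^\downarrow\subseteq Y_0$, minimality gives $Y^\downarrow=Y_0\ni a$.
\end{proof}

Fix this point $a$, and put $X=(\cl{Ga})^\uparrow$.

\begin{lemma}\label{lem:delete}
For all open sets $O\ni a$ and $W\supseteq X$ in $Z$, there is a $G$-map $\varphi\colon Z\to Z$ with
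\begin{equation}\label{eq:step}
\pi(\varphi(z))\subseteq\pi(z)\quad(z\in Z),\qquad
\varphi(a)\in O,\qquad
\varphi(X)\subseteq W\cap GO.
\end{equation}
\end{lemma}

\begin{proof}
Let finite sets $K_j$ increase to $A$, let $(V_j)$ be a decreasing clopen base at $\omega$, and put $P_j=[K_j]\times V_j$.
The clopen sets $P_j$ decrease to $\{a\}^\uparrow$.
The closed invariant set $\cl{Ga}\setminus GP_j$ is empty by Lemma~\ref{lem:omega}, and $P_j=P_j^\uparrow$, so $X\subseteq GP_j$.
Since $\Omega$ is free,
\begin{equation}\label{eq:sep}
\text{for each }s\ne e,\qquad sP_j\cap P_j=\varnothing\quad\text{for all large }j.
\end{equation}
Choose a finite $D\subseteq G$ such that, for large $j$, the set $O$ contains every $(y,\eta)$ with $y\cap D=A\cap D$ and $\eta\in V_j$.
Put $E=D\setminus A$ and define $G$-maps
\[
\varphi_j(z)=\bigl(y\setminus E\,N_G(z,P_j),\ \eta\bigr),\qquad z=(y,\eta)\in Z.
\]
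We show that $\varphi_j$ satisfies \eqref{eq:step} for large $j$.
The first condition is clear.

Let $j$ be large and $z=(y,\eta)\in P_j$.
Then $y\supseteq A\cap D$.
The set $N_G(z,P_j)$ contains $e$, and by \eqref{eq:sep} it contains no other element of the finite set $E^{-1}D$.
Hence $\pi(\varphi_j(z))\cap D=(y\cap D)\setminus E=A\cap D$.
Thus $\varphi_j(P_j)\subseteq O$, which gives $\varphi_j(a)\in O$ and $\varphi_j(X)\subseteq GO$.

Suppose that for infinitely many $j$ there is $z_j\in X$ with $\varphi_j(z_j)\notin W$.
Along a subsequence, $z_j\to z=(y,\eta)\in X$ and $N_G(z_j,P_j)\to M$ in $2^G$.
Since $E$ is finite,
\[
\varphi_j(z_j)\to z':=(y\setminus EM,\eta),
\]
and $z'\notin W$.
By \eqref{eq:sep}, $M$ has at most one element.
If $M=\varnothing$, then $z'=z$.
If $M=\{t\}$, then $tz\in\bigcap_jP_j$, that is, $z\ge t^{-1}a=(At,t^{-1}\omega)$.
As $Et$ is disjoint from $At$, we also have $z'\ge t^{-1}a$.
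In both cases $z'\in X\subseteq W$, a contradiction.
\end{proof}

\subsection{Iteration and proof of Theorem~\ref{thm:A}}

\begin{proposition}\label{prop:min}
There is a minimal point $b\in Z$ with $e\in\pi(b)\subseteq A$.
\end{proposition}

\begin{proof}
We construct $G$-maps $\Phi_n\colon Z\to Z$, clopen sets $U_n$ and finite sets $C_n\subseteq G$ with
\begin{equation}\label{eq:ind}
\pi(\Phi_n(z))\subseteq\pi(z)\quad(z\in Z),\qquad
\Phi_n(a)\in U_n,\qquad
\Phi_n(X)\subseteq C_iU_i\quad(1\le i\le n).
\end{equation}
Start with $\Phi_0=\mathrm{id}$ and $U_0=[\{e\}]\times\Omega$.
Given stage $n$, take any clopen set $U_{n+1}$ of diameter less than $2^{-n}$ with $\Phi_n(a)\in U_{n+1}\subseteq U_n$.
Take any $\varphi$ satisfying \eqref{eq:step} for
\[
O=\Phi_n^{-1}(U_{n+1}),\qquad W=\bigcap_{1\le i\le n}\Phi_n^{-1}(C_iU_i),
\]
where $W=Z$ if $n=0$, and put $\Phi_{n+1}=\Phi_n\circ\varphi$.
The compact set $\Phi_{n+1}(X)$ lies in $GU_{n+1}$, hence in $C_{n+1}U_{n+1}$ for some finite $C_{n+1}$.
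The other requirements of \eqref{eq:ind} follow at once from \eqref{eq:step}.

The points $\Phi_n(a)$ converge to the unique point $b$ of $\bigcap_nU_n$, and the $U_n$ form a base at $b$.
Clearly $e\in\pi(b)\subseteq A$.
For $g\in G$ and $i\ge1$, the point $gb=\lim_n\Phi_n(ga)$ lies in the closed set $C_iU_i$.
So $Gb\subseteq C_iU_i$ for every $i$, and $b$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1)$\implies$(2).
Let $A=N_G(x,U)\subseteq F$, with $x$ minimal and $U\ni x$ open.
For finite $K\subseteq A$, the set $V=\bigcap_{k\in K}k^{-1}U$ is a neighbourhood of $x$.
So $\Int_K(A)=N_G(x,V)$ is right syndetic.

(2)$\implies$(3).
With $b$ as in Proposition~\ref{prop:min}, the set $\pi(b)$ is a minimal point of $2^G$, and $e\in\pi(b)\subseteq F$.

(3)$\implies$(1).
We have $N_G(A,[\{e\}])=A\subseteq F$, and the flow $\cl{G\cdot A}$ is minimal.
\end{proof}

\section{Return-time sets in mixing minimal flows}\label{sec:mix}

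We keep a set $A\ni e$ satisfying \eqref{eq:hyp}.
The point $\omega$ of Lemma~\ref{lem:omega} need not have any mixing property.
We therefore choose $\omega$ generically instead, and let the maps $\varphi$ rewrite the $\Omega$-coordinate as well.
Put
\[
\Delta(z,U):=N_G(z,U)N_G(z,U)^{-1}.
\]
Thus $\gamma\in\Delta(z,U)$ means that the orbit of $z$ meets $U\cap\gamma^{-1}U$.
For open $U$ this is an open condition on $z$, and $\Delta(z,U)=N_G(U,U)$ when $z$ has a dense orbit.

\subsection{Markers and a generic point}
The letters $Q,Q'$ will denote finite symmetric subsets of $G\setminus\{e\}$.
A subset $R$ of $Z$ or of $G$ is \emph{$Q$-independent} if $QR\cap R=\varnothing$.

\begin{lemma}\label{lem:marker}
Let $R\subseteq T\subseteq Z$ be clopen, with $R$ being $Q$-independent.
There is a clopen $Q$-independent set $R'$ with $R\subseteq R'\subseteq T\subseteq R'\cup QR'$.
\end{lemma}

\begin{proof}
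By freeness and compactness, $T$ is a union of clopen $Q$-independent sets $T_1,\dots,T_m$.
Put $R_0=R$ and $R_j=R_{j-1}\cup(T_j\setminus QR_{j-1})$, and take $R'=R_m$.
\end{proof}

We call $R'$ a \emph{maximal $Q$-independent extension} of $R$ in $T$.

View $z\in Z$ as a subset of $\mathbb N_0\times G$, with sections $z_0=\pi(z)$ and $z_i\in\Omega_i$ for $i\ge1$.
For $J\subseteq\mathbb N_0\times G$, write $J_i$ for its sections and $Jt$ for its right translate in the second coordinate.
For finite $J$ put $\cyl J=\{z\in Z:J\subseteq z\}$.
If $M\in\Omega_i$, then $h\notin M$ exactly when $S_ih$ meets $M$.
Hence the sets $\{\eta:J_i\subseteq\eta_i\text{ for all }i\ge1\}$, with $J$ finite, form a base of $\Omega$.
This has two consequences for any point $a=(A,\omega)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each neighbourhood of $a$ contains a set $\{z\in\cyl L:z_0\cap E_0=\varnothing\}$, where $L\subseteq a$ and $E_0\subseteq G\setminus A$ are finite.
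\item For each $Q$, the set $\cyl J$ is $Q$-independent for all large enough finite $J\subseteq a$, because $\Omega$ is free.
\end{enumerate}

\begin{lemma}\label{lem:generic}
There is a point $a=(A,\omega)\in Z$ with the following properties for every finite $J\subseteq a$.
\begin{enumerate}
\item $\Delta(a,\cyl J)$ contains all but finitely many elements of $\Int_{J_0}(A)\Int_{J_0}(A)^{-1}$.
\item If $A=G$, there is $Q$ such that every finite $Q$-independent subset of $G$ has a right translate inside $N_G(a,\cyl J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V,V'\subseteq\Omega$ be non-empty basic open sets, given by $J$ and $J'$.
Every $S_i$-independent subset of $G$ lies in a member of $\Omega_i$.
For all but finitely many $g$, the set $J_i\cup J_i'g$ is $S_i$-independent for every $i\ge1$, and then $V\cap g^{-1}V'\ne\varnothing$.
So $\Omega$ is strongly mixing.
Likewise, put $Q=\bigcup_{i\ge1}J_i^{-1}S_iJ_i$.
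If $B\subseteq G$ is finite and $Q$-independent, then each $J_iB$ is $S_i$-independent, so $\bigcap_{g\in B}g^{-1}V\ne\varnothing$.

Let $K\subseteq G$ be finite.
If $t\in\Int_K(A)$, then $\Int_K(A)=t\Int_{Kt}(A)$ is infinite by \eqref{eq:hyp}.
By mixing, $\Int_K(A)^{-1}V$ is then open and dense in $\Omega$.
Baire's theorem gives a point $\omega$ such that $N_G(\omega,V)$ meets every non-empty $\Int_K(A)$, for every non-empty open $V\subseteq\Omega$.

Now let $J\subseteq a$ be finite, and write $\cyl J=[K]\times V$ with $K=J_0$.
If $\gamma\in\Int_K(A)\Int_K(A)^{-1}$, then $\Int_{K\cup K\gamma}(A)\ne\varnothing$.
With finitely many exceptions $\gamma$, we also have $V\cap\gamma^{-1}V\ne\varnothing$.
Then some $t\in\Int_{K\cup K\gamma}(A)$ has $t\omega\in V\cap\gamma^{-1}V$, so $t,\gamma t\in N_G(a,\cyl J)$.
This proves (1).
For (2), choose $t$ with $t\omega\in\bigcap_{g\in B}g^{-1}V$.
Then $Bt\subseteq N_G(a,\cyl J)$.
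\end{proof}

From now on $a$ is this point, and $X=(\cl{G\cdot A}\times\Omega)^\uparrow$.
As in the first paragraph of the proof of Lemma~\ref{lem:omega}, $X\subseteq G([K]\times\Omega)$ for all finite $K\subseteq A$.

\subsection{A mixing realization proposition}
The next lemma replaces Lemma~\ref{lem:delete}.
What matters for strong mixing is that $J'$ is chosen before $O'$.

\begin{lemma}\label{lem:rewrite}
Let $O\ni a$ and $W\supseteq X$ be open, and let $J\subseteq a$ be finite.
There is a finite $J'\subseteq a$ with the following property.
For each neighbourhood $O'$ of $a$, there are a $G$-map $\varphi\colon Z\to Z$ satisfying \eqref{eq:step} and a finite $J''\subseteq a$ such that
\[
\varphi(\cyl{J'})\subseteq\cyl J,\qquad \varphi(\cyl{J''})\subseteq O,\qquad \varphi(a)\in O'.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The markers.}
Take $L$ and $E_0$ from (a) for the neighbourhood $O$, and put $E_i=S_iL_i$ for $i\ge1$.
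The set $E$ with sections $E_i$ is finite and disjoint from $a$.
Choose a finite $D\ni e$ containing all sections of $E$, $L$ and $J$.
Since $X=\pi(X)\times\Omega$ is compact, we may enlarge $D$ so that $z\in W$ whenever $z_0$ agrees on $D$ with a member of $\pi(X)$.
Put
\[
K=A\cap DD^{-1}D,\qquad Q=D^{-1}DD^{-1}D\setminus\{e\}.
\]
By (b), choose a finite $J'$ with $J\subseteq J'\subseteq a$, $K\subseteq J'_0$ and $\cyl{J'}$ being $Q$-independent.
Let $P^*$ be a maximal $Q$-independent extension of $\cyl{J'}$ in $[K]\times\Omega$.

Given $O'$, use (a) to find a finite $I\subseteq a$ such that $O'$ contains every $z\in\cyl I$ with $z_0\subseteq A$.
Let $Q'$ contain every $t$ with $Et\cap I\ne\varnothing$; note that $t=e$ does not occur.
Choose a finite $J''$ with $J'\subseteq J''\subseteq a$ and $\cyl{J''}$ being $Q'$-independent.
Let $P$ be a maximal $Q'$-independent extension of $\cyl{J''}$ in $P^*$.
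Then $a\in P$ and $X\subseteq GP^*\subseteq GP$.

\smallskip
\noindent\textbf{Step 2: The map.}
Let $i\ge1$.
The set $L_iP$ is $S_i$-independent, because $L_i^{-1}S_iL_i=L_i^{-1}E_i\subseteq Q$.
The set $\{z:e\in z_i\}$ is also $S_i$-independent.
Hence so is the clopen set
\[
L_iP\cup\bigl(\{z:e\in z_i\}\setminus E_iP\bigr).
\]
Let $R_i$ be a maximal $S_i$-independent extension of it in $Z$, so that $N_G(z,R_i)\in\Omega_i$ for all $z$.
Define a $G$-map $\varphi\colon Z\to Z$ by
\[
\varphi(z)_0=z_0\setminus E_0N_G(z,P),\qquad \varphi(z)_i=N_G(z,R_i)\quad(i\ge1).
\]
By construction,
\begin{equation}\label{eq:keep}
\varphi(z)\supseteq z\setminus E\,N_G(z,P),\qquad \varphi(z)_i\supseteq L_iN_G(z,P)\quad(i\ge1).
\end{equation}

\smallskip
\noindent\textbf{Step 3: Verification.}
If $Et$ meets $J\cup L$, then $t\in Q$.
If $z\in P^*$, then $N_G(z,P)$ misses $Q$, so by \eqref{eq:keep} no element of $J\cup L$ is deleted from $z$.
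This gives $\varphi(\cyl{J'})\subseteq\cyl J$.
For $z\in P$ we have $L_0\subseteq K\subseteq z_0$ and $e\in N_G(z,P)$, so $\varphi(z)\in\cyl L$ and $\varphi(z)_0\cap E_0=\varnothing$.
Thus $\varphi(P)\subseteq O$, whence $\varphi(a)\in\varphi(\cyl{J''})\subseteq O$ and $\varphi(X)\subseteq GO$.
Also $N_G(a,P)$ misses $Q'$, so $\varphi(a)\in\cyl I$, and therefore $\varphi(a)\in O'$.

Finally, let $z\in X$.
Since $P$ is $Q$-independent, at most one $t\in N_G(z,P)$ has $E_0t\cap D\ne\varnothing$.
If there is none, $\varphi(z)_0$ agrees with $z_0$ on $D$.
If there is one, then $t\in D^{-1}D$, so $At\cap D\subseteq Kt\subseteq z_0$.
As $At$ misses $E_0t$, the set $\varphi(z)_0$ agrees on $D$ with $\varphi(z)_0\cup At\in\pi(X)$.
In both cases $\varphi(z)\in W$.
\end{proof}

For Theorem~\ref{thm:D} alone we need the separated covering property.

\begin{theorem}[{\cite[Theorem~1.1 and Section~2]{GTWZ21}}]\label{thm:scp}
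Let $Y$ be a minimal $G$-flow and $V\subseteq Y$ a non-empty open set.
For every $Q$ there is a finite $Q$-independent set $B\subseteq G$ with $B^{-1}V=Y$.
\end{theorem}

\begin{proposition}\label{prop:mix}
Let $\Gamma\subseteq G$ be such that $\Gamma\setminus\Int_K(A)\Int_K(A)^{-1}$ is finite for all finite $K\subseteq A$.
Then there is a minimal point $b\in Z$ with $e\in\pi(b)\subseteq A$ such that $\Gamma\setminus\Delta(b,U)$ is finite for every neighbourhood $U$ of $b$.
If $A=G$, we can also make $\cl{Gb}$ disjoint from a given metrizable minimal flow $Y$.
\end{proposition}

\begin{proof}
Let finite sets $H_n$ increase to $G$.
We run the recursion of Proposition~\ref{prop:min} for the present $X$ and $a$, taking $\varphi$ from Lemma~\ref{lem:rewrite}.
We also construct finite sets $J^n\subseteq a$ such that, with $\Gamma_k:=\Gamma\cap\Delta(a,\cyl{J^k})$,
\begin{equation}\label{eq:mixind}
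\Phi_n(\cyl{J^n})\subseteq U_n,\qquad \Gamma_k\subseteq\Delta(\Phi_n(a),U_k)\quad(k\le n).
\end{equation}
Each $\Gamma\setminus\Gamma_k$ is finite by Lemma~\ref{lem:generic}(1).
Start with $J^0=\{(0,e)\}$.

Given stage $n$, take $U_{n+1}$ so small that
\begin{equation}\label{eq:freeze}
\Gamma_k\cap H_n\subseteq\Delta(z,U_k)\qquad(z\in U_{n+1},\ k\le n).
\end{equation}
Apply Lemma~\ref{lem:rewrite}, with the $O$ and $W$ of the recursion and with $J=J^n$, to obtain $J'$.
By Lemma~\ref{lem:generic}(1), only finitely many pairs $(k,\gamma)$ have $k\le n$ and $\gamma\in\Gamma_k\setminus\Delta(a,\cyl{J'})$.
Choose $O'$ so that $\gamma\in\Delta(\Phi_n(z),U_k)$ for these pairs and all $z\in O'$.
The lemma now supplies $\varphi$ and $J^{n+1}:=J''$.

The first part of \eqref{eq:mixind} holds at stage $n+1$, and it implies the second part for $k=n+1$.
Let $k\le n$ and $\gamma\in\Gamma_k$.
If $\gamma\in\Delta(a,\cyl{J'})$, then $\gamma\in\Delta(\Phi_{n+1}(a),U_k)$ because $\Phi_{n+1}(\cyl{J'})\subseteq U_n\subseteq U_k$.
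Otherwise the same conclusion follows from $\varphi(a)\in O'$.
This completes the recursion.
The limit $b$ lies in every $U_n$, so \eqref{eq:freeze} gives $\Gamma_k\subseteq\Delta(b,U_k)$ for all $k$.

Suppose now that $A=G$, and let $Y_1,Y_2,\dots$ be a base of non-empty open subsets of $Y$.
At stage $n$, Theorem~\ref{thm:scp} and Lemma~\ref{lem:generic}(2) give a finite set $B_n\subseteq N_G(a,\cyl{J^n})$ with $B_n^{-1}Y_m=Y$ for all $m\le n$.
Since $B_n\Phi_n(a)\subseteq U_n$, we may also require $B_nU_{n+1}\subseteq U_n$.
Then $B_nb\subseteq U_n$, so for every $v\in Y$ the orbit of $(b,v)$ meets $U_n\times Y_m$ whenever $m\le n$.
Its closure therefore contains $\{b\}\times Y$, and hence all of $\cl{Gb}\times Y$.
Any subflow of this product that projects onto $\cl{Gb}$ contains some $(b,v)$, so the two flows are disjoint.
\end{proof}

\subsection{Proofs of the mixing theorems}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
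(1)$\implies$(2).
With $A$, $K$ and $V$ as in the proof of Theorem~\ref{thm:A},
\[
\Int_K(A)\Int_K(A)^{-1}=\Delta(x,V)=N_G(V,V).
\]
Under strong mixing this set is cofinite.
Under weak mixing of all finite orders, for each finite $H$ there is $c$ with $ch'V\cap h^{-1}V\ne\varnothing$ for all $h,h'\in H$.
This says that $HcH\subseteq N_G(V,V)$.

(2)$\implies$(3).
For Theorem~\ref{thm:C}, take $\Gamma=G$.
For Theorem~\ref{thm:B}, let finite sets $K_n$ and $H_n$ increase to $A$ and $G$, and take
\[
\Gamma=\bigcup_nH_nc_nH_n,\qquad\text{where}\quad H_nc_nH_n\subseteq\Int_{K_n}(A)\Int_{K_n}(A)^{-1}.
\]
This set stays bitranslation thick after removal of any finite set.
Indeed, for finite $H$ and $H'$ and large $n$, every $c\in H'c_n$ has $HcH\subseteq\Gamma$.
So infinitely many $c$ have $HcH\subseteq\Gamma$, while only finitely many have $HcH$ meeting a given finite set.

In both cases Proposition~\ref{prop:mix} applies and gives a point $b$.
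In the flow $\cl{Gb}$, for every open $U\ni b$, the set $N_G(U,U)$ is cofinite or bitranslation thick, respectively.
Given non-empty open sets $V_i,V_i'\subseteq\cl{Gb}$ for $1\le i\le m$, choose such a $U$ and elements $g_i,h_i$ with $g_iU\subseteq V_i$ and $h_iU\subseteq V_i'$.
Then
\[
h_i^{-1}cg_i\in N_G(U,U)\quad\Longrightarrow\quad c\in N_G(V_i,V_i').
\]
In the cofinite case this applies to all but finitely many $c$.
In the bitranslation thick case, some $c$ works for all $i$ at once.
So $\cl{Gb}$ has the required mixing property, and so does its factor $\cl{G\cdot\pi(b)}$.
The set $\pi(b)$ witnesses (3).

(3)$\implies$(1).
Use the cylinder $[\{e\}]$, as for Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Proposition~\ref{prop:mix} with $A=\Gamma=G$.
The flow $\cl{Gb}$ is minimal and disjoint from the given flow, and it is strongly mixing by the preceding proof.
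As a subflow of $Z$, it is free, metrizable and zero-dimensional.
A minimal flow with an isolated point is finite, which freeness rules out.
Hence $\cl{Gb}$ is a Cantor space.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK70}
D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{DSY12}
P.~Dong, S.~Shao and X.~Ye, \emph{Product recurrent properties, disjointness and weak disjointness}, Israel J. Math. \textbf{188} (2012), 463--507.

\bibitem{FSZ24}
J.~Frisch, B.~Seward and A.~Zucker, \emph{Minimal subdynamics and minimal flows without characteristic measures}, Forum Math. Sigma \textbf{12} (2024); arXiv:2203.04875.

\bibitem{FT17}
J.~Frisch and O.~Tamuz, \emph{Symbolic dynamics on amenable groups: the entropy of generic shifts}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1187--1210.

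\bibitem{GTWZ21}
E.~Glasner, T.~Tsankov, B.~Weiss and A.~Zucker, \emph{Bernoulli disjointness}, Duke Math. J. \textbf{170} (2021), 615--651.

\bibitem{GL24}
D.~Glasscock and A.~N. Le, \emph{Dynamically syndetic sets and the combinatorics of syndetic, idempotent filters}, arXiv:2408.12785.

\bibitem{GH55}
W.~H. Gottschalk and G.~A. Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc. Colloq. Publ., vol.~36, 1955.

\bibitem{HY05}
W.~Huang and X.~Ye, \emph{Dynamical systems disjoint from any minimal system}, Trans. Amer. Math. Soc. \textbf{357} (2005), 669--694.

\bibitem{K82}
W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{LY26}
J.~Li and Y.~Yang, \emph{Return time sets of minimal points for countable group actions}, arXiv:2610.30554.

\bibitem{XY24}
H.~Xu and X.~Ye, \emph{Disjointness with all minimal systems under countable amenable group actions}; see Theorem~B there, as cited in~\cite{LY26}.

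\end{thebibliography}

\end{document}
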